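\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{convention}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{Unstable minimal hypersurfaces which cannot be doubled or stacked}
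\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that instability does not suffice for a closed minimal hypersurface to be doubled. For explicit real analytic metrics on $\Sph^{n+1}$, arbitrarily close to the round one, the equator is totally geodesic and has index one, yet a neighbourhood of it supports no stationary varifold other than its own multiples. Hence no sequence of embedded minimal hypersurfaces, of any topology, converges to it with multiplicity $N\geq2$, and the genericity assumption in the doubling theorem of Chu and Stern cannot be removed. Every closed two-sided minimal hypersurface with a Jacobi field can be isolated in this way without changing the $2$-jet of the metric along it. If the Jacobi field comes from a Killing field, doubling can also be prevented by a perturbation which is supported in a small ball and vanishes to infinite order along the hypersurface.
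\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Historical framework and background}
Let $S^n$, $n\geq2$, be a closed, connected, embedded, two-sided minimal hypersurface of a Riemannian manifold $(M^{n+1},g)$, with unit normal $\nu$ and second fundamental form $A$. Its Jacobi operator is
\begin{equation*}
\Lcal=\Delta+q,\qquad q:=\abs{A}^2+\Ric(\nu,\nu).
\end{equation*}
We call $S$ \emph{unstable} if $\int_S u\Lcal u>0$ for some $u$. We call it \emph{degenerate} if it carries a \emph{Jacobi field}, by which we mean a nonzero solution of $\Lcal\phi=0$. We say that $S$ can be \emph{stacked} if, for some integer $N\geq2$, a sequence of closed connected embedded minimal hypersurfaces converges as varifolds to $S$ with multiplicity $N$. When $N=2$ we say that $S$ can be \emph{doubled}.

Such sequences are usually built by joining nearby copies of $S$ with many small catenoidal bridges. In the round $\Sph^3$ the Clifford torus was doubled by Kapouleas and Yang \cite{KY} and stacked with any multiplicity by Wiygul \cite{Wiygul}, and the equator was doubled by Kapouleas \cite{Kap17}. Kapouleas and Zou doubled the equator of $\Sph^4$ \cite{KZ}. Kapouleas has suggested that doubling may be possible in much greater generality, see \cite[Section 1]{Kap11} and the account in \cite[Section 1]{CS}. In this direction Kapouleas and McGrath \cite{KM} reduced the construction to finding suitable singular solutions of the Jacobi equation. Building on their work, Chu and Stern \cite[Theorem 1.1]{CS} proved that, for a generic metric on a closed $3$-manifold, every two-sided embedded minimal surface of index one can be doubled.

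A strictly stable $S$ cannot be stacked, by the maximum principle. This leaves the following question.
\begin{quote}
\emph{Can every unstable $S$ be doubled? Is this true at least when $q>0$ and the index is one?}
\end{quote}
To our knowledge no counterexample was known. A negative answer has to exclude hypersurfaces of unbounded topology, about whose shape nothing is assumed.

\subsection*{Brief discussion of the results}
In this article we answer both questions in the negative, in all dimensions. We call $S$ \emph{isolated} if it has a neighbourhood in which every stationary $n$-varifold with compact support is a constant multiple of $S$. The varifolds need not be rectifiable, and their mass is unrestricted. An isolated hypersurface cannot be stacked (see \ref{cor:nostack}).

\begin{theorem*}
The following hold for every $n\geq2$.
\begin{enumerate}[(i)]
\item For every $\epsilon\in(0,1]$, the equator $\{x_{n+2}=0\}$ is isolated in $\Sph^{n+1}$ with the real analytic metric
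\begin{equation*}
\exp\left(\tfrac{2\epsilon}{n}\,x_1x_{n+2}^3\right)g_{round}.
\end{equation*}
It is totally geodesic and has Jacobi operator $\Delta+n$.
\item Every degenerate $S\subset(M,g)$ is isolated for some smooth metric which is conformal to $g$, has the same $2$-jet as $g$ along $S$, and is arbitrarily close to $g$ in $C^{2,\beta}$, for any given $\beta\in(0,1)$.
\item Suppose that a Killing field of $g$ is transverse to $S$ at a point $p$. Then there are metrics, arbitrarily close to $g$ in $C^\infty$, which equal $g$ outside an arbitrarily small ball about $p$ and agree with $g$ to infinite order along $S$, and which have the following property. The small translates of $S$ along the Killing field are minimal, and they are the only closed connected minimal hypersurfaces near $S$.
\end{enumerate}
\end{theorem*}

The precise statements are \ref{thm:general}, \ref{thm:sphere} and \ref{thm:flat}. By (i), the conclusion of the Chu--Stern theorem fails for some real analytic metrics of positive sectional curvature on $\Sph^3$. By (ii), a doubling theorem whose hypotheses involve only the $2$-jet of the metric along $S$ must assume nondegeneracy. By (iii), applied to the equator or the Clifford torus in the round $\Sph^3$, not even the full Taylor series of the metric along $S$ decides whether $S$ can be doubled. Part (iii) also shows that it does not help if $S$ moves in a smooth family of minimal hypersurfaces.

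All our examples are degenerate. We prove nothing about nondegenerate unstable hypersurfaces.

\subsection*{Outline of strategy and main ideas}
The sheets and bridges of a stacking must satisfy balancing conditions, which express that the first variation of area vanishes. When $S$ has a Jacobi field $\phi$, one such condition comes from moving all the sheets together by $\phi$. Let $t$ be the signed distance to $S$, and weight the area by $e^{c\phi t^3}$. This does not change the Jacobi operator. For sheets which are the graphs of functions $u_1,\dots,u_N$, however, it adds to the balancing condition the term
\begin{equation*}
3c\sum_{j=1}^N\int_S\phi^2u_j^2,
\end{equation*}
in which no sheet can cancel another.

There are two difficulties in turning this into a proof. First, the tangent planes of a bridge are far from those of $S$, so no expansion in the slope is available. Second, when $S$ is unstable $\phi$ changes sign, and the term above gives no control near its nodal set. We overcome both by constructing a single vector field whose divergence is strictly positive on \emph{every} hyperplane near $S$ other than the tangent planes of $S$ (see \ref{prop:field}). It is the sum of an extension of $\phi$, a normal dilation which controls the tilt, and a tangential field of size $t^2$ which moves mass away from the nodal set.

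For (iii) we instead make the metric increase monotonically along the Killing field, in a way which the translates of $S$ do not feel.

Excluding stationary varifolds by a vector field of positive divergence is a classical device; see \cite{Simon} and \cite{White} for this circle of ideas. Quadratic obstructions attached to a kernel element are familiar from linearisation instability \cite{FM}, and they underlie the rigidity of shrinking cylinders, first proved in \cite{CIM}, which concerns multiplicity one. The monotonicity used for (iii) is in the spirit of the Kazdan--Warner identity \cite{KW}. What is new here is that, near an unstable hypersurface, these obstructions can be made to hold pointwise, and therefore for every multiplicity and topology.

\subsection*{Organisation of the presentation}
Section \ref{S:not} fixes the notation and reduces isolation to a pointwise inequality. Section \ref{S:div} computes the divergences we need. Section \ref{S:field} constructs the vector field used for (i) and (ii), and Section \ref{S:flat} constructs the perturbation used for (iii). The main theorems are stated and proved in Section \ref{S:main}. An auxiliary function is constructed in the appendix.

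\section{Elementary geometry and notation}\label{S:not}

\subsection*{Varifolds and the first variation}
All metrics, functions and vector fields are smooth.

\begin{notation}
For $\Omega\subset M$ we denote by $G(\Omega)$ the set of pairs $(x,P)$, where $x\in\Omega$ and $P\subset T_xM$ is a hyperplane. For a vector field $X$ and a $g$-unit normal $\mathbf n$ to $P$ we set
\begin{equation}\label{eq:div}
\dv^g_PX:=\tfrac12\tr_P(\Lie_Xg)=\dv^gX-\tfrac12(\Lie_Xg)(\mathbf n,\mathbf n),
\end{equation}
where the trace is taken with respect to $g|_P$. We omit the superscript for the background metric $g$.
\end{notation}

A \emph{varifold} is a Radon measure $V$ on $G(M)$, and we always assume that it has compact support. It is \emph{stationary} for $g$ if $\int\dv^g_PX\,\dd V=0$ for every vector field $X$ defined near its support. A closed immersed hypersurface $\Sigma$ defines a varifold $\abs{\Sigma}$, which is stationary exactly when $\Sigma$ is minimal.

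We use two immediate consequences of \eqref{eq:div}. First, $\dv^g_PX$ depends continuously on the $1$-jet of $g$. Second, for any function $f$,
\begin{equation}\label{eq:conformal}
\dv_P^{g'}X=\dv_P^gX+Xf\qquad\text{when } g'=e^{2f/n}g.
\end{equation}

\subsection*{Fermi coordinates}
From now on $S\subset(M,g)$ is a closed, connected, embedded, two-sided minimal hypersurface. We fix $\delta_0\in(0,1]$ so that the normal exponential map identifies $S\times[-\delta_0,\delta_0]$ with a closed tubular neighbourhood of $S$. In these coordinates $(y,t)$ we have
\begin{equation*}
g=\dd t^2+\gamma_t,
\end{equation*}
where $\gamma_t$ is a family of metrics on $S$. For $\delta\leq\delta_0$ we write $U_\delta:=S\times(-\delta,\delta)$.

\begin{notation}\label{not:fermi}
We write $D$, $\dv_0$ and $\Delta$ for the gradient, divergence and Laplacian of $\gamma_0$. Functions and vector fields on $S$ are extended to $\overline U_{\delta_0}$ independently of $t$. We set
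\begin{equation*}
A_t:=\tfrac12\partial_t\gamma_t,\qquad H_t:=\tr_{\gamma_t}A_t,\qquad m:=\log\frac{\dd\mathrm{vol}_{\gamma_t}}{\dd\mathrm{vol}_{\gamma_0}}.
\end{equation*}
Given $(x,P)\in G(\overline U_{\delta_0})$, we decompose a unit normal of $P$ as $\mathbf n=\mathbf n^h+\mathbf n^t\partial_t$, with $\mathbf n^h$ tangent to the level set of $t$. The \emph{tilt} of $P$ is
\begin{equation*}
\theta:=\abs{\mathbf n^h}_g\in[0,1].
\end{equation*}
Thus $t=\theta=0$ exactly when $x\in S$ and $P=T_xS$.
\end{notation}

\begin{convention}
$O(w)$ denotes a quantity whose absolute value is at most $Cw$ on $G(\overline U_{\delta_0})$. The constant $C$ may depend on $g$, on $S$, and on the functions and vector fields in the formula, but not on $(x,P)$. In particular $\theta$ is never assumed to be small.
\end{convention}

We have $\partial_tm=H_t$, $H_0=0$ and $\partial_tH_t=-\abs{A_t}^2-\Ric(\partial_t,\partial_t)$. Hence
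\begin{equation}\label{eq:H}
H_t=-qt+O(t^2),\qquad Wm=O(t^2)\quad\text{for every vector field $W$ on $S$}.
\end{equation}

\subsection*{A criterion for isolation}
\begin{lemma}\label{lem:criterion}
Let $g'$ be a metric on $U_\delta$ which induces $\gamma_0$ on $S$. Suppose that for some vector field $\Xcal$ and some $\kappa>0$
\begin{equation*}
\dv^{g'}_P\Xcal\geq\kappa(t^2+\theta^2)\qquad\text{on }G(U_\delta).
\end{equation*}
Then every $g'$-stationary varifold supported in $U_\delta$ is a constant multiple of $\abs{S}$.
\end{lemma}
\begin{proof}
Testing such a varifold $V$ with $\Xcal$ gives $t=\theta=0$ almost everywhere. So $V$ is the lift of a measure $\mu$ on $S$ by $y\mapsto(y,T_yS)$. Testing with $D\psi$ gives $\int_S\Delta\psi\,\dd\mu=0$ for all $\psi\in C^\infty(S)$. Since $S$ is closed and connected, every smooth function of mean zero is a Laplacian. Therefore $\mu$ is a multiple of the volume measure.
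\end{proof}

\begin{lemma}\label{lem:hausdorff}
Suppose that closed connected minimal hypersurfaces $\Sigma_i$ converge as varifolds to $N\abs{S}$, with $N>0$. Then every neighbourhood of $S$ contains $\Sigma_i$ for all large $i$.
\end{lemma}
\begin{proof}
Fix $\delta\leq\delta_0$. For large $i$, $\Sigma_i$ meets $U_{\delta/2}$. If it is not contained in $U_\delta$, then by connectedness it meets $\{\abs{t}=\delta/2\}$. The monotonicity formula \cite{Simon} then bounds its area in the compact set $\{\delta/4\leq\abs{t}\leq3\delta/4\}$ from below by a positive constant independent of $i$. This area tends to zero, so this happens for only finitely many $i$.
\end{proof}

\begin{corollary}\label{cor:nostack}
If $S$ is isolated, then it cannot be stacked.
\end{corollary}
\begin{proof}
By \ref{lem:hausdorff}, closed connected embedded minimal hypersurfaces converging to $N\abs{S}$ eventually coincide with $S$. Hence $N=1$.
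\end{proof}

\section{Divergences on hyperplanes}\label{S:div}

\begin{lemma}\label{lem:formula}
Let $X=a\,\partial_t+W$, where $a$ is a function on $\overline U_{\delta_0}$ and $W$ is a $t$-dependent vector field on $S$. Then (recall \ref{not:fermi})
\begin{equation}\label{eq:formula}
\begin{aligned}
\dv_PX={}&\theta^2\partial_ta+aH_t+\dv_0W+Wm-\mathbf n^t\left(\dd a(\mathbf n^h)+\gamma_t(\partial_tW,\mathbf n^h)\right)\\
&-aA_t(\mathbf n^h,\mathbf n^h)-\tfrac12(\Lie_W\gamma_t)(\mathbf n^h,\mathbf n^h),
\end{aligned}
\end{equation}
where $\dv_0W$ and $\Lie_W\gamma_t$ are computed on $S$ for fixed $t$.
\end{lemma}
\begin{proof}
The volume form of $g$ is $e^m\,\dd t\,\dd\mathrm{vol}_{\gamma_0}$, so $\dv X=\partial_ta+aH_t+\dv_0W+Wm$. For $v$ tangent to a level set of $t$ we have
\begin{align*}
(\Lie_Xg)(\partial_t,\partial_t)&=2\partial_ta,\\
(\Lie_Xg)(\partial_t,v)&=\dd a(v)+\gamma_t(\partial_tW,v),\\
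(\Lie_Xg)(v,v)&=2aA_t(v,v)+(\Lie_W\gamma_t)(v,v).
\end{align*}
Substitute these in \eqref{eq:div} and use $(\mathbf n^t)^2=1-\theta^2$.
\end{proof}

\begin{corollary}\label{cor:fields}
The following hold for $\psi\in C^\infty(S)$ and for a Jacobi field $\phi$.
\begin{enumerate}[(i)]
\item $\dv_P(t\,\partial_t)=\theta^2+O(t^2+\abs{t}\theta^2)$.
\item $\dv_P(D\psi)=\Delta\psi+O(t^2+\theta^2)$.
\item $\dv_P(t^2D\psi)=t^2\Delta\psi-2t\,\mathbf n^t\gamma_t(D\psi,\mathbf n^h)+O(t^4+t^2\theta^2)$.
\item $\dv_P(\phi\,\partial_t-tD\phi)=O(t^2+\theta^2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Items (i)--(iii) follow directly from \eqref{eq:formula} and \eqref{eq:H}. For (iv) take $a=\phi$ and $W=-tD\phi$, so that $\partial_ta=0$. By \eqref{eq:H},
\begin{equation*}
aH_t+\dv_0W+Wm=-t(\Delta\phi+q\phi)+O(t^2)=O(t^2).
\end{equation*}
The term which is linear in the tilt is
\begin{equation*}
-\mathbf n^t\,(\gamma_0-\gamma_t)(D\phi,\mathbf n^h)=O(\abs{t}\theta).
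\end{equation*}
The last two terms of \eqref{eq:formula} are $O(\theta^2)$.
\end{proof}

\section{The obstructing vector field}\label{S:field}

Throughout this section $\phi$ is a fixed Jacobi field on $S$.

\subsection*{Control of the tilt and of the nodal set}
The dilation $t\,\partial_t$ gains $\theta^2$ but may lose a multiple of $t^2$. We now correct it so that the loss occurs only where $\phi\neq0$.

\begin{lemma}\label{lem:Y}
There are $\psi\in C^\infty(S)$, $\Lambda\geq1$ and $\delta_1\in(0,\delta_0]$ such that $\Delta\psi\geq3$ on a neighbourhood of $\{\phi=0\}$, and the vector field
\begin{equation}\label{eq:Y}
Y:=4t\,\partial_t+t^2D\psi
\end{equation}
satisfies
\begin{equation}\label{eq:divY}
\dv_PY\geq t^2+\theta^2-\Lambda\phi^2t^2\qquad\text{on }G(\overline U_{\delta_1}).
\end{equation}
\end{lemma}
\begin{proof}
By \ref{cor:fields}(i) there is $C_1>0$ with $\dv_P(t\,\partial_t)\geq\theta^2-C_1t^2-C_1\abs{t}\theta^2$. By \ref{lem:psi} we can choose $\psi$ so that $\abs{D\psi}_{\gamma_0}\leq\frac12$ on $S$ and $\Delta\psi\geq4C_1+3$ on an open neighbourhood $\mathcal N$ of $\{\phi=0\}$. On the compact set $S\setminus\mathcal N$ the function $\phi^2$ has a positive lower bound. So for some $\Lambda\geq1$
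\begin{equation}\label{eq:Lambda}
\Delta\psi\geq4C_1+3-\Lambda\phi^2\qquad\text{on }S.
\end{equation}

Choose $\delta_1$ so small that $\abs{D\psi}_{\gamma_t}\leq1$ for $\abs{t}\leq\delta_1$. Then
\begin{equation*}
\abs{2t\,\mathbf n^t\gamma_t(D\psi,\mathbf n^h)}\leq t^2+\theta^2.
\end{equation*}
By \ref{cor:fields}(iii) and \eqref{eq:Lambda}, for some constant $C_2$,
\begin{align*}
\dv_PY&\geq3\theta^2+(\Delta\psi-4C_1-1)t^2-C_2\abs{t}(t^2+\theta^2)\\
&\geq3\theta^2+2t^2-\Lambda\phi^2t^2-C_2\abs{t}(t^2+\theta^2).
\end{align*}
Decreasing $\delta_1$ so that $C_2\delta_1\leq1$ gives \eqref{eq:divY}.
\end{proof}

\subsection*{The cubic weight}
\begin{definition}\label{def:weight}
A \emph{cubic weight} is a function $f$ on $\overline U_{\delta_0}$ of the form $f=\phi t^3+t^4f_1$, with $f_1$ smooth. Given such an $f$ and $c>0$ we define
\begin{equation*}
g_c:=e^{2cf/n}g.
\end{equation*}
\end{definition}

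The metrics $g_c$ and $g$ have the same $2$-jet along $S$. Hence $S$ is minimal for $g_c$, with the same induced metric, second fundamental form and Jacobi operator.

\begin{definition}\label{def:X}
We define a vector field $X$ and a constant $C_X\geq0$ as follows. If $\phi$ is the normal component along $S$ of a Killing field of $g$, we take $X$ to be that field and set $C_X:=0$. Otherwise we take $X:=\phi\,\partial_t-tD\phi$ and let $C_X$ be the constant implied in \ref{cor:fields}(iv). In both cases
\begin{equation}\label{eq:X}
\abs{\dv_PX}\leq C_X(t^2+\theta^2),\qquad Xt=\phi+O(\abs{t}).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:field}
Let $f$ be a cubic weight. There is a constant $C_3\geq1$ with the following property. For any $c>0$ with $c\geq2\Lambda C_X/3$, set (recall \ref{lem:Y})
\begin{equation}\label{eq:choices}
\alpha:=\frac{3c}{\Lambda},\qquad\Xcal:=X+\alpha Y,\qquad\delta(c):=\min\left\{\delta_1,\frac{3}{4\Lambda C_3(1+\alpha)}\right\}.
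\end{equation}
Then
\begin{equation}\label{eq:key}
\dv^{g_c}_P\Xcal\geq\frac{\alpha}{4}(t^2+\theta^2)\qquad\text{on }G(\overline U_{\delta(c)}).
\end{equation}
\end{proposition}
\begin{proof}
We have $\partial_tf=3\phi t^2+O(\abs{t}^3)$, and the derivatives of $f$ tangent to the level sets of $t$ are $O(\abs{t}^3)$. So by \eqref{eq:X} and \eqref{eq:Y} there is $C_3\geq1$, independent of $c$, such that
\begin{equation*}
\abs{Xf-3\phi^2t^2}\leq C_3\abs{t}^3,\qquad\abs{Yf}\leq C_3\abs{t}^3.
\end{equation*}
By \eqref{eq:conformal}, \eqref{eq:X} and \eqref{eq:divY},
\begin{align*}
\dv^{g_c}_P\Xcal&=\dv_PX+\alpha\dv_PY+c\,(Xf+\alpha Yf)\\
&\geq(\alpha-C_X)(t^2+\theta^2)+(3c-\alpha\Lambda)\phi^2t^2-cC_3(1+\alpha)\abs{t}^3.
\end{align*}
The middle term vanishes by the choice of $\alpha$. The assumption on $c$ gives $\alpha-C_X\geq\alpha/2$. Finally, since $c=\alpha\Lambda/3$, for $\abs{t}\leq\delta(c)$ we have $cC_3(1+\alpha)\abs{t}^3\leq\alpha t^2/4$. This proves \eqref{eq:key}.
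\end{proof}

\subsection*{Nearby metrics}
A further small perturbation removes $S$ itself, and no stationary varifold appears in its place.

\begin{proposition}\label{prop:empty}
In the setting of \ref{prop:field} fix $c$, and let $g_{c,s}:=e^{2s\phi t/n}g_c$. For every small enough $s>0$, no metric which is sufficiently $C^1$-close to $g_{c,s}$ admits a nonzero stationary varifold supported in $U_{\delta(c)}$.
\end{proposition}
\begin{proof}
Since $\Delta\psi\geq3$ near $\{\phi=0\}$, there are $b,\lambda>0$ with $\phi^2+b\Delta\psi\geq2\lambda$ on $S$. By \eqref{eq:X} and \eqref{eq:Y} we have $\Xcal(\phi t)=\phi^2+O(\abs{t})$. By \ref{cor:fields}(ii) and \eqref{eq:conformal} we have
\begin{equation*}
\dv^{g_{c,s}}_P(D\psi)=\Delta\psi+O(\abs{t}+\theta^2),
\end{equation*}
uniformly for $s\in(0,1]$. Combining these with \eqref{eq:key} and \eqref{eq:conformal}, we obtain on $G(\overline U_{\delta(c)})$, with $C$ independent of $s$,
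\begin{align*}
\dv^{g_{c,s}}_P(\Xcal+sb\,D\psi)&\geq\frac\alpha4(t^2+\theta^2)+s\left(2\lambda-C\abs{t}-C\theta^2\right)\\
&\geq\left(\frac\alpha4-sC-\frac{sC^2}{4\lambda}\right)(t^2+\theta^2)+s\lambda.
\end{align*}
For small $s$ this is at least $s\lambda>0$. As $G(\overline U_{\delta(c)})$ is compact, the divergence of this field stays positive for all $C^1$-close metrics. Testing a stationary varifold with the field shows that its mass is zero.
\end{proof}

\section{Flat perturbations along a Killing field}\label{S:flat}

In this section $X$ is a Killing field of $g$ which is transverse to $S$ at a point $p$, and $B$ is a given neighbourhood of $p$. We write $\Phi_\sigma$ for the flow of $X$ and set $S_\sigma:=\Phi_\sigma(S)$. For small $\abs{\sigma}$ these are embedded $g$-minimal hypersurfaces.

\subsection*{The perturbation}
We choose an open disc $E\subset S$ about $p$ and a number $\sigma_0>0$ with the following properties. The flow is defined near $S$ for $\abs{\sigma}<3\sigma_0$, and $(y,\sigma)\mapsto\Phi_\sigma(y)$ is a diffeomorphism from $E\times(-3\sigma_0,3\sigma_0)$ onto an open subset of $B$ which meets $S$ only in $E$. We use $(y,\sigma)$ as coordinates on this set, so that $X=\partial_\sigma$ there.

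\begin{definition}\label{def:h}
Fix $\chi\in C_c^\infty(E)$ with $\chi\geq0$ and $\chi(p)>0$. Fix $\eta\in C^\infty_c((-2\sigma_0,2\sigma_0))$ with $\eta(0)=0$ and $\eta(\sigma)=\operatorname{sgn}(\sigma)e^{-1/\sigma^2}$ for $0<\abs{\sigma}\leq\sigma_0$. We define
\begin{equation*}
h:=\chi(y)\eta(\sigma)\,\dd\sigma^2,\qquad g^\epsilon:=g+\epsilon h,
\end{equation*}
where $h$ is extended by zero, and $\epsilon>0$ is small enough for $g^\epsilon$ to be a metric.
\end{definition}

The tensor $h$ has compact support in $B$ and vanishes to infinite order along $S$. Since $X$ is Killing for $g$,
\begin{equation}\label{eq:Lie}
\Lie_Xg^\epsilon=\epsilon\,\chi\,\eta'\,\dd\sigma^2,\qquad\text{and }\eta'(\sigma)>0\text{ for }0<\abs{\sigma}<\sigma_0.
\end{equation}

\begin{lemma}\label{lem:leaves}
For $\abs{\sigma}<\sigma_0$, $S_\sigma$ is minimal for $g^\epsilon$, and $g^\epsilon$ and $g$ induce the same metric on it.
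\end{lemma}
\begin{proof}
Suppose that $\Phi_\sigma(z)=\Phi_{\sigma'}(y)$ with $z\in S$, $y\in E$ and $\abs{\sigma'}<2\sigma_0$. Then $z=\Phi_{\sigma'-\sigma}(y)$ with $\abs{\sigma'-\sigma}<3\sigma_0$, which forces $\sigma'=\sigma$. So $S_\sigma$ meets $E\times(-2\sigma_0,2\sigma_0)$ exactly in the slice $E\times\{\sigma\}$. Elsewhere on $S_\sigma$ the two metrics agree on a neighbourhood, so it suffices to consider this slice.

On the slice $h(v,\cdot)=0$ for every tangent vector $v$. Hence the induced metric and the tangential part $X^\top$ of $X$ do not depend on $\epsilon\geq0$. By \eqref{eq:Lie}, $\dv^{g^\epsilon}_{TS_\sigma}X=0$. If $\vec H^\epsilon$ denotes the mean curvature vector, we get
\begin{equation*}
0=\dv^{g^\epsilon}_{TS_\sigma}X=\dv_{S_\sigma}X^\top-g^\epsilon(\vec H^\epsilon,X).
\end{equation*}
Taking $\epsilon=0$ gives $\dv_{S_\sigma}X^\top=0$, so $g^\epsilon(\vec H^\epsilon,X)=0$ for every $\epsilon$. Since $X$ is transverse to the slice, $\vec H^\epsilon=0$.
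\end{proof}

\subsection*{Minimal hypersurfaces near $S$}
Let $\Omega$ be the open set given in the coordinates $(y,\sigma)$ by $\{\chi>0,\ \abs{\sigma}<\sigma_0\}$.

\begin{lemma}\label{lem:meets}
There are $\delta,\epsilon_0>0$ such that the following hold for $\epsilon\in(0,\epsilon_0)$.
\begin{enumerate}[(i)]
\item $\abs{\sigma}<\sigma_0$ on $U_\delta\cap\supp h$.
\item Every closed immersed $g^\epsilon$-minimal hypersurface in $U_\delta$ meets $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The compact set $\supp\chi\times\{\sigma_0\leq\abs{\sigma}\leq2\sigma_0\}$ is disjoint from $S$, so (i) holds for small $\delta$.

For (ii), choose an open neighbourhood $E'\subset S$ of $p$ whose closure lies in $\{\chi>0\}$. For small $\delta$ the Fermi tube $E'\times(-\delta,\delta)$ lies in $\Omega$. Choose a smooth function on $S$ of mean zero which equals $1$ outside $E'$, and write it as $\Delta\psi'$. By \ref{cor:fields}(i)--(ii) there is $C>0$ such that, at points lying over $S\setminus E'$,
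\begin{equation*}
\dv_P(D\psi')\geq1-C(t^2+\theta^2),\qquad\dv_P(t\,\partial_t)\geq\theta^2-Ct^2-C\abs{t}\theta^2.
\end{equation*}
Set $\Xi:=D\psi'+2Ct\,\partial_t$. If $\delta$ is so small that $C\delta\leq\frac12$ and $(C+2C^2)\delta^2\leq\frac12$, then $\dv_P\Xi\geq\frac12$ over the compact set $(S\setminus E')\times[-\delta,\delta]$. For small $\epsilon$ we still have $\dv^{g^\epsilon}_P\Xi>0$ there. So no closed $g^\epsilon$-minimal hypersurface lies in this set, which proves (ii).
\end{proof}

\begin{proposition}\label{prop:flat}
Let $\delta$ and $\epsilon$ be as in \ref{lem:meets}, and let $F:\Sigma\to U_\delta$ be a $g^\epsilon$-minimal immersion of a closed connected $n$-manifold. Then $F(\Sigma)=S_\sigma$ for some $\abs{\sigma}<\sigma_0$.
\end{proposition}
\begin{proof}
By \eqref{eq:div} and \eqref{eq:Lie},
\begin{equation*}
0=\int_\Sigma\dv^{g^\epsilon}_{T\Sigma}X=\frac\epsilon2\int_{F^{-1}(\supp h)}\chi\,\eta'(\sigma)\,\abs{\nabla^\Sigma\sigma}^2.
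\end{equation*}
The integrand is nonnegative by \ref{lem:meets}(i), so it vanishes. The open set $F^{-1}(\Omega)$ is nonempty by \ref{lem:meets}(ii), and on it $\nabla^\Sigma\sigma=0$ wherever $\sigma\neq0$. Hence $\sigma^2$, and therefore $\sigma$, is locally constant on $F^{-1}(\Omega)$. So $F$ maps some nonempty open set into a single $S_\sigma$ with $\abs{\sigma}<\sigma_0$.

Let $\Sigma'$ be the interior of $F^{-1}(S_\sigma)$, and let $z$ be a point of its closure. At $z$ the immersion is tangent to $S_\sigma$. So a neighbourhood of $z$ is mapped onto the graph of a function $u$ over a connected open subset of $S_\sigma$. By \ref{lem:leaves} both $u$ and $0$ solve the minimal surface equation, so $u$ solves a linear second order elliptic equation with smooth coefficients. It vanishes on a nonempty open set, so it vanishes identically by unique continuation \cite{Aronszajn}. Hence $\Sigma'$ is closed, and $\Sigma'=\Sigma$. Finally, $F$ is a local diffeomorphism from a closed manifold to the connected manifold $S_\sigma$, so it is onto.
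\end{proof}

\section{Main results}\label{S:main}

\begin{theorem}\label{thm:general}
Let $S$ be a closed, connected, embedded, two-sided minimal hypersurface of $(M^{n+1},g)$ which carries a Jacobi field, and let $\beta\in(0,1)$. Then there are smooth metrics $g'$ on $M$, conformal to $g$ and arbitrarily close to $g$ in $C^{2,\beta}$, such that the following hold.
\begin{enumerate}[(i)]
\item $g'=g$ outside a compact neighbourhood of $S$, and $g'$ has the same $2$-jet as $g$ along $S$. In particular $S$ is minimal for $g'$, with the same Jacobi operator.
\item For some $\delta>0$, every $g'$-stationary varifold supported in $U_\delta$ is a constant multiple of $\abs{S}$. In particular $S$ cannot be doubled or stacked in $(M,g')$.
\item $g'$ is a $C^\infty$ limit of metrics, each of which has a $C^1$ neighbourhood consisting of metrics with no nonzero stationary varifold supported in $U_\delta$.
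\end{enumerate}
If the Jacobi field is the normal component of a Killing field of $g$, then $g'$ can be taken arbitrarily close to $g$ in $C^\infty$.
\end{theorem}
\begin{proof}
Let $\phi$ be the Jacobi field, let $f=\phi t^3$, and fix $c$ as in \ref{prop:field}. Choose $\zeta\in C^\infty_c((-1,1))$ with $\zeta=1$ on $[-\frac12,\frac12]$. For $\rho\in(0,\delta_0]$ define
\begin{equation*}
g':=\exp\left(\tfrac{2c}{n}\,\phi\,t^3\zeta(t/\rho)\right)g
\end{equation*}
on $U_\rho$, and $g':=g$ elsewhere. Then (i) holds. The $C^{2,\beta}$ norm of $\phi\,t^3\zeta(t/\rho)$ is at most a constant times $\rho^{1-\beta}$, so $g'\to g$ in $C^{2,\beta}$ as $\rho\to0$. In the Killing case $C_X=0$ and every $c>0$ is allowed. We may then fix $\rho$ and let $c\to0$ instead, which gives convergence in $C^\infty$.

Let $\delta:=\min\{\delta(c),\rho/2\}$. On $\overline U_\delta$ we have $g'=g_c$, so (ii) follows from \ref{prop:field}, \ref{lem:criterion} and \ref{cor:nostack}. For (iii) use the metrics $\exp(\frac{2s}{n}\phi\,t\,\zeta(t/\rho))g'$ with $s\to0$. They equal $g_{c,s}$ on $\overline U_\delta$, and the vector field in the proof of \ref{prop:empty} has positive divergence on $G(\overline U_\delta)$.
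\end{proof}

\begin{theorem}\label{thm:sphere}
For every $n\geq2$ there is $\delta>0$ such that the following hold for every $\epsilon\in(0,1]$ and the real analytic metric
\begin{equation*}
g_\epsilon:=\exp\left(\tfrac{2\epsilon}{n}\,x_1x_{n+2}^3\right)g_{round}\qquad\text{on }\Sph^{n+1}\subset\mathbb R^{n+2}.
\end{equation*}
\begin{enumerate}[(i)]
\item The equator $S=\{x_{n+2}=0\}$ is totally geodesic, with $q\equiv n$ and Morse index one.
\item Every $g_\epsilon$-stationary varifold supported in $\{\abs{x_{n+2}}<\sin\delta\}$ is a constant multiple of $\abs{S}$.
\item $S$ cannot be doubled or stacked in $(\Sph^{n+1},g_\epsilon)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $g=g_{round}$ and $\delta_0=1$. In Fermi coordinates $x_{n+2}=\sin t$ and $x_1=\phi\cos t$, where $\phi:=x_1|_S$. The function $\phi$ is the normal component along $S$ of the rotation $x_1\partial_{x_{n+2}}-x_{n+2}\partial_{x_1}$. So it is a Jacobi field, and $C_X=0$ in \ref{def:X}. Moreover
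\begin{equation*}
f:=x_1x_{n+2}^3=\phi\cos t\,\sin^3t
\end{equation*}
is a cubic weight, and $g_\epsilon$ is the metric of \ref{def:weight} with $c=\epsilon$. This gives (i), because the Jacobi operator of the round equator is $\Delta+n$.

By \eqref{eq:choices}, $\delta(c)$ is nonincreasing in $c$. So \eqref{eq:key} holds on $G(\overline U_{\delta})$ for $\delta:=\delta(1)$ and all $c=\epsilon\in(0,1]$. Now (ii) follows from \ref{lem:criterion}, and (iii) from \ref{cor:nostack}.
\end{proof}

\begin{remark}
The neighbourhood in \ref{thm:sphere} does not shrink as $\epsilon\to0$. For $n=2$ and $\epsilon=0$ it contains infinitely many doublings of the equator \cite{Kap17}. For every $\epsilon\in(0,1]$ it contains no closed minimal surface other than $S$.
\end{remark}

\begin{theorem}\label{thm:flat}
Let $S$ be a closed, connected, embedded, two-sided minimal hypersurface of $(M^{n+1},g)$. Let $X$ be a Killing field, with flow $\Phi_\sigma$, which is transverse to $S$ at $p$, and let $B$ be a neighbourhood of $p$. Then there are a symmetric $2$-tensor $h$, compactly supported in $B$ and vanishing to infinite order along $S$, and numbers $\sigma_0,\delta,\epsilon_0>0$, such that the following hold in the metric $g+\epsilon h$ for every $\epsilon\in(0,\epsilon_0)$.
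\begin{enumerate}[(i)]
\item $S_\sigma=\Phi_\sigma(S)$ is minimal for $\abs{\sigma}<\sigma_0$.
\item Every closed connected immersed minimal hypersurface in $U_\delta$ has one of these $S_\sigma$ as its image.
\item None of these $S_\sigma$ which lies in $U_\delta$ can be doubled or stacked.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $h$ as in \ref{def:h} and $\delta,\epsilon_0$ as in \ref{lem:meets}. Then (i) is \ref{lem:leaves} and (ii) is \ref{prop:flat}.

For (iii), suppose that closed connected embedded minimal hypersurfaces $\Sigma_i$ converge to $N\abs{S_\sigma}$, where $S_\sigma\subset U_\delta$. By \ref{lem:hausdorff} and (ii), for large $i$ we have $\Sigma_i=S_{\sigma_i}$ with $\abs{\sigma_i}<\sigma_0$. By \ref{lem:leaves}, and because $\Phi_{\sigma_i}$ is an isometry of $g$, all these hypersurfaces have the same volume as $S_\sigma$. Hence $N=1$.
\end{proof}

\begin{remark}
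The rotations act transitively on the round sphere, and their generators span every tangent space. So \ref{thm:flat}, and the last assertion of \ref{thm:general}, apply to every closed connected embedded minimal hypersurface of the round $\Sph^{n+1}$. This includes those doubled or stacked in \cite{KY,Wiygul,Kap17,KZ}.
\end{remark}

\appendix
\section{A function with large Laplacian near a nodal set}

\begin{lemma}\label{lem:psi}
Let $\phi\not\equiv0$ solve $\Delta\phi+q\phi=0$ on a closed connected Riemannian $n$-manifold $S$, where $q$ is smooth, and let $K>0$. Then there is $\psi\in C^\infty(S)$ with $\abs{D\psi}\leq\frac12$ on $S$ and $\Delta\psi\geq K$ on a neighbourhood of $\{\phi=0\}$.
\end{lemma}
\begin{proof}
By Aronszajn's theorem \cite{Aronszajn}, $\phi$ does not vanish to infinite order at any point. At a zero $y$, the leading Taylor polynomial of $\phi$ is nonzero on some open cone, so $\phi\neq0$ near $y$ on a smaller open cone with vertex $y$. Thus $y$ is not a density point of $\{\phi=0\}$. By the Lebesgue density theorem this closed set has measure zero.

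Given $\tau>0$, we can therefore choose a smooth $w:S\to[0,1]$ which equals $1$ near $\{\phi=0\}$ and whose support has volume at most $\tau$. Let $\bar w$ be its mean, and let $\psi$ be the solution of mean zero of
\begin{equation*}
\Delta\psi=2K(w-\bar w).
\end{equation*}
For small $\tau$ we have $\bar w\leq\frac12$, so $\Delta\psi\geq K$ near $\{\phi=0\}$. The $W^{2,2n}$ estimate for the Laplacian and the embedding $W^{2,2n}\subset C^1$ give
\begin{equation*}
\sup_S\abs{D\psi}\leq C\,\|\Delta\psi\|_{L^{2n}}\leq C'K\tau^{1/(2n)},
\end{equation*}
where $C$ and $C'$ depend only on $S$. This is at most $\frac12$ when $\tau$ is small enough.
\end{proof}

\end{document}
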